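\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Pic}{Pic}

\title[Toric Fano manifolds]{A topological Torelli theorem for toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A toric Fano manifold is a compact smooth toric variety with ample
anticanonical bundle. We prove that an isomorphism between the integral
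cohomology rings of two toric Fano manifolds is induced by an isomorphism of
varieties if and only if it preserves the Pontrjagin classes and sends some
K\"ahler class to a K\"ahler class. There is no restriction on the dimension,
the Picard number or the shape of the fans. In particular, the cohomology ring
together with the total Chern class is a complete invariant of a toric Fano
manifold, and two toric Fano manifolds are isomorphic as soon as some
homeomorphism between them preserves $c_1$. This proves the
$c_1$-cohomological rigidity conjecture of Cho, Lee, Masuda and Park for all
ring isomorphisms which preserve the Pontrjagin classes.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{toric manifold} we mean a compact smooth toric variety over $\C$.
Such a variety is encoded by its fan, and Masuda \cite{Ma} showed that the fan
can be recovered from equivariant cohomology. How much can be recovered from
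invariants which do not see the torus action is a basic question of toric
topology. Its best known form is the cohomological rigidity problem \cite{MS},
which asks whether the cohomology ring determines the diffeomorphism type. In
what follows cohomology has integer coefficients unless others are indicated,
and ring isomorphisms respect the grading.

Choi, Masuda and Suh \cite{CMS} solved this problem affirmatively for 2-stage
generalized Bott manifolds, for 3-stage Bott manifolds, and for generalized
Bott manifolds with the cohomology ring of a product of projective spaces.
Choi, Hwang and Jang \cite{CHJ} solved it for all Bott manifolds. In general
the answer is negative, by recent examples of Fu, Gong, Ivanov and Li
\cite{FGIL}. The problem remains open for toric \emph{Fano} manifolds, that is,
those with ample anticanonical bundle. For these one expects that cohomology
knows even the variety, once the first Chern class is specified \cite{CLMP1}.

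\medskip
\noindent
{\bf $c_1$-cohomological rigidity conjecture.}
Two toric Fano manifolds are isomorphic as varieties if some isomorphism of
their cohomology rings preserves the first Chern classes.

\medskip
The conjecture is known for Fano Bott manifolds \cite{CLMP1}, for Picard number
two \cite{CLMP2}, and in complex dimension $n$ when $n\le 4$ or the Picard
number is at least $2n-2$ \cite{HKM}. For the related diffeomorphism
classification see \cite{HKM,HK,Ch,HT}. Each of these results depends on an
explicit description of the fans in question. Our main theorem applies to all
toric Fano manifolds.

\begin{theorem}\label{main1}
Let $X$ and $X'$ be toric Fano manifolds. A ring isomorphism
$\varphi\colon H^*(X')\to H^*(X)$ is induced by an isomorphism of varieties
$X\to X'$ if and only if
\begin{enumerate}
\item $\varphi(p(X'))=p(X)$, where $p$ is the total Pontrjagin class, and
\item $\varphi\otimes\R$ sends some K\"ahler class of $X'$ to a K\"ahler class
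of $X$.
\end{enumerate}
In this case the isomorphism $X\to X'$ can be chosen to be toric.
\end{theorem}

The statement has the form of the global Torelli theorem for K3 surfaces.
Condition (1) holds when $\varphi$ comes from a homeomorphism, and (2) holds
when $\varphi$ preserves $c_1$. Thus we obtain complete invariants of toric Fano
manifolds which make no reference to the torus.

\begin{theorem}\label{main2}
For toric Fano manifolds $X$ and $X'$ the following are equivalent.
\begin{enumerate}
\item $X$ and $X'$ are isomorphic as varieties.
\item Some homeomorphism $X\to X'$ preserves $c_1$.
\item Some ring isomorphism $H^*(X')\to H^*(X)$ preserves the total Chern
classes.
\item Some ring isomorphism $H^*(X')\to H^*(X)$ preserves $c_1$ and the
Pontrjagin classes.
\item Some group isomorphism $\Pic X'\to\Pic X$ preserves the Euler
characteristics of line bundles.
\end{enumerate}
\end{theorem}

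\begin{remark}\label{rem1}
We do not prove the $c_1$-cohomological rigidity conjecture in the form stated
above, because we do not know whether condition (1) of Theorem~\ref{main1}
follows from condition (2). What is left is the Fano case of the problem on the
invariance of Pontrjagin classes posed in \cite[Section 5]{MS}. In
Corollary~\ref{bott} we list classes of generalized Bott manifolds for which
(1) is automatic.

The other hypotheses of Theorem~\ref{main1} are needed. The Fano threefolds
$P(\cO\oplus\cO(1,1))$ and $P(\cO\oplus\cO(1,-1))$ over $\C P^1\times\C P^1$ are
diffeomorphic but not isomorphic, so (2) cannot be omitted. The Hirzebruch
surface $P(\cO\oplus\cO(2))$ deforms to $\C P^1\times\C P^1$, so it is not enough
that the anticanonical bundles be nef and big.
\end{remark}

Since the K\"ahler class in Theorem~\ref{main1} is arbitrary, the theorem also
applies to all toric symplectic forms on toric Fano manifolds, whether or not
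their classes are proportional to $c_1$.

\begin{theorem}\label{main3}
Let $(X,\omega)$ and $(X',\omega')$ be symplectic toric manifolds whose
underlying toric manifolds are Fano. Every ring isomorphism $H^*(X')\to H^*(X)$
which preserves the Pontrjagin classes and sends $[\omega']$ to $[\omega]$ is
induced by a symplectomorphism which is equivariant up to an isomorphism of the
tori.
\end{theorem}

To prove Theorem~\ref{main1} we show that $\varphi$ matches the classes $x_i$ and
$x'_j$ of the invariant prime divisors. The first step is that the equality of
the first Pontrjagin classes lifts to an identity
$\sum x_i^2=\sum x_j'^{\,2}$ of positive definite quadratic forms on $H_2$.
This gives enough control on the classes $x'_j$, viewed as line bundles on $X$,
to prove a vanishing theorem for them, and the Riemann--Roch theorem then
identifies the two sets of classes.

Several of the tools have precedents. Comparing two complex structures through
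Riemann--Roch and Kodaira vanishing goes back to Hirzebruch and Kodaira
\cite{HiKo}, and detecting extremal rays by the hard Lefschetz theorem is due to
Wi\'sniewski \cite{Wi}. For generalized Bott manifolds, sums of squares were used
in \cite[Section 5]{CMS}, and higher power sums and the linear independence of
Chern characters of line bundles were used in \cite[Section 3]{HT}.

The rest of the paper runs as follows. Section 2 collects facts on primitive
relations. The quadratic forms are compared in Section 3, and the K\"ahler cones
and first Chern classes in Section 4. In Section 5 we deduce Theorem~\ref{main1}
from the vanishing theorem, whose proof occupies Section 6. Section 7 contains
the proofs of Theorems~\ref{main2} and \ref{main3} and the application to
generalized Bott manifolds.

\section{Primitive relations}

Our general reference is \cite{CLS}. Let $X$ be a toric Fano manifold of complex
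dimension $n\ge1$, with fan $\Sigma$ in a lattice $N$ and primitive ray
generators $v_1,\dots,v_m$. The fan consists of the cones over the proper faces
of the convex hull of the $v_i$. A subset of $\{1,\dots,m\}$, possibly empty, is
a \emph{face} if the corresponding vectors span a cone of $\Sigma$. A minimal
non-face is a \emph{primitive collection}, and it is a \emph{primitive pair} if
it has two elements.

Let $D_i$ be the invariant divisor of $v_i$ and $x_i\in H^2(X)=\Pic X$ its
class. Then
\[
c:=c_1(X)=\sum_{i=1}^m x_i,\qquad p(X)=\prod_{i=1}^m(1+x_i^2).
\]
The map $\gamma\mapsto(x_1\cdot\gamma,\dots,x_m\cdot\gamma)$ gives an exact
sequence
\begin{equation}\label{gale}
0\to H_2(X)\to\Z^m\to N\to0,
\end{equation}
in which the $i$-th basis vector goes to $v_i$. We call the integers
$x_i\cdot\gamma$ the \emph{coordinates of $\gamma$ in $X$}. They are the
coefficients of a linear relation among the $v_i$, so a non-zero class has at
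least two non-zero coordinates. The sets of indices where the coordinates are
positive and negative are the \emph{positive} and \emph{negative support} of
$\gamma$ in $X$.

Let $S$ be the symmetric algebra of $H^2(X)$. We regard its elements as
polynomial functions on $H_2(X;\R)$, so that $H^2(X)$ has degree one. The ring
$H^*(X)$ is torsion free, and
\begin{equation}\label{DJ}
H^*(X)=S/I,\qquad I=\Big(q_P:=\prod_{i\in P}x_i\ :\ P\text{ a primitive
collection}\Big).
\end{equation}
The K\"ahler cone of $X$ is its ample cone in $H^2(X;\R)$, and its closure is
dual to the Mori cone $\NE(X)\subset H_2(X;\R)$.

\begin{lemma}\label{support}
Let $\gamma\in H_2(X)$. If the negative support of $\gamma$ is a face, then
$\gamma\in\NE(X)$. If some K\"ahler class is positive on $\gamma$, then the
positive support of $\gamma$ is not a face.
\end{lemma}

\begin{proof}
A nef class can be written as $\sum a_ix_i$ with all $a_i\ge0$ and with $a_i=0$
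on any prescribed face. This proves the first assertion, and the second is
obtained by applying the first to $-\gamma$.
\end{proof}

A primitive collection $P$ has a unique \emph{primitive relation}
\begin{equation}\label{prim}
\sum_{i\in P}v_i=\sum_{j\in\sigma(P)}a_jv_j,
\end{equation}
where $\sigma(P)$ is a face and the $a_j$ are positive integers. The sets $P$ and
$\sigma(P)$ are disjoint \cite{Ba}. Let $\gamma_P\in H_2(X)$ be the class with
coordinates $1$ on $P$, $-a_j$ on $\sigma(P)$ and $0$ elsewhere. It lies in
$\NE(X)$ by Lemma~\ref{support}. Since $X$ is Fano,
\begin{equation}\label{fano}
c\cdot\gamma_P=|P|-\sum_{j\in\sigma(P)} a_j\ge1.
\end{equation}
We say that $P$ is \emph{extremal} if $\gamma_P$ spans an extremal ray of
$\NE(X)$, and \emph{full} if $(P\setminus\{i\})\cup\sigma(P)$ is a face for every
$i\in P$. We shall use the following results of Reid \cite{Re} and Batyrev
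\cite{Ba}; see also \cite{Ca}.

\begin{enumerate}
\item[(R1)] Every extremal ray of $\NE(X)$ is spanned by some $\gamma_P$, and
every extremal primitive collection is full.
\item[(R2)] Let $P$ be extremal, $k=|P|$ and $l=|\sigma(P)|$. There is a
contraction $f\colon X\to Y$ onto a projective toric variety such that
$f^*\Pic Y$ spans the hyperplane $\gamma_P^\perp\subset H^2(X;\R)$. It is
birational if $l>0$, and it maps $\bigcap_{j\in\sigma(P)}D_j$ (which means $X$ if
$l=0$) onto a subvariety of dimension $n-k-l+1$.
\item[(R3)] The fan of any projective toric manifold of positive dimension has
a primitive collection whose vectors add up to zero.
\end{enumerate}
In the situation of (R2) it follows that
\begin{equation}\label{kill}
L_1\cdots L_{n-k-l+2}\prod_{j\in\sigma(P)}x_j=0\quad\text{in $H^*(X;\R)$ for all
$L_i\in\gamma_P^\perp$.}
\end{equation}

\begin{lemma}\label{full}
If $P$ is full, then $|P|$ is the least degree of a homogeneous element of $I$
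which does not vanish at $\gamma_P$.
\end{lemma}

\begin{proof}
We have $q_P(\gamma_P)=1$. No other primitive collection is contained in
$P\cup\sigma(P)$, so the other generators of $I$ vanish at $\gamma_P$.
\end{proof}

The next lemma is well known (cf.\ \cite{Ca}), and its proof is short.

\begin{lemma}\label{nef}
The classes $c-x_i$ are nef and big. A primitive collection $P$ with
$c\cdot\gamma_P=1$ is extremal.
\end{lemma}

\begin{proof}
For every primitive collection $P$ we have
$x_i\cdot\gamma_P\le1\le c\cdot\gamma_P$, so $c-x_i$ is nef by (R1). Its polytope
is defined by $\langle u,v_i\rangle\ge0$ and $\langle u,v_j\rangle\ge-1$ for
$j\ne i$. This has non-empty interior, so $c-x_i$ is big.

Suppose $c\cdot\gamma_P=1$, and write $\gamma_P$ as a positive combination of
classes $\gamma_R$ with $R$ extremal. For $i\in P$ the nef class $c-x_i$ vanishes
on $\gamma_P$, hence on each $\gamma_R$. Then $x_i\cdot\gamma_R>0$, that is,
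$i\in R$. Thus $P\subset R$, and so $P=R$.
\end{proof}

\section{The first Pontrjagin class}

From here to the end of Section 6, $X$ and $X'$ are toric Fano manifolds and
$\varphi$ satisfies (1) and (2) of Theorem~\ref{main1}. Objects attached to $X'$
carry a prime. We identify the two cohomology rings by $\varphi$. Then $X$ and
$X'$ have the same $H^2$, $H_2$, $S$ and $I$, the same dimension $n$, and the
same number $m=n+b_2$ of rays. A class $\gamma\in H_2$ has coordinates in $X$ and
coordinates in $X'$. The hypotheses are symmetric, so everything we prove
remains true with $X$ and $X'$ interchanged.

Fix a class $\omega$ which is K\"ahler on both manifolds. As $\omega^n$ is
positive on both, the fundamental classes agree. Let $\eta\in H_2\otimes\R$ be
the Poincar\'e dual of $\omega^{n-1}$. Every non-zero effective divisor on $X$ or
on $X'$ is positive on $\eta$. By Newton's identities, the equality $p(X)=p(X')$
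gives
\begin{equation}\label{power}
\sum_{i=1}^m x_i^{2t}-\sum_{j=1}^m x_j'^{\,2t}\in I\qquad\text{for all $t\ge1$.}
\end{equation}
Since the cohomology rings are generated by $H^2$, the isomorphism $\varphi$
preserves Stiefel--Whitney classes \cite[Lemma 8.1]{CMS}. In particular
\begin{equation}\label{parity}
c\equiv c'\pmod 2.
\end{equation}

\begin{lemma}\label{size}
Let $P$ be a full primitive collection of $X$. A non-face of $X'$ on which all
coordinates of $\gamma_P$ in $X'$ are non-zero has at least $|P|$ elements. In
particular, $\gamma_P$ has at least $|P|$ positive coordinates in $X'$.
\end{lemma}

\begin{proof}
The product of the $x'_j$ over such a non-face lies in $I$ and does not vanish at
$\gamma_P$, so Lemma~\ref{full} applies. The last assertion follows from
Lemma~\ref{support}, because $\omega\cdot\gamma_P>0$.
\end{proof}

Consider the positive definite quadratic forms
\[
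Q=\sum_{i=1}^m x_i^2,\qquad Q'=\sum_{j=1}^m x_j'^{\,2}
\]
on $H_2$. By \eqref{power} they agree modulo $I$.

\begin{proposition}\label{Q}
$Q=Q'$ in $S$.
\end{proposition}

\begin{proof}
By \eqref{fano}, the relation of a primitive pair $R=\{i,j\}$ of $X$ is either
$v_i+v_j=0$ or $v_i+v_j=v_h$, and $Q(\gamma_R)$ is $2$ or $3$ accordingly. In the
second case $R$ is extremal by Lemma~\ref{nef}. Hence $R$ is full in both cases,
and for primitive pairs $R_1,R_2$ of $X$ we have
\begin{equation}\label{dual}
q_{R_1}(\gamma_{R_2})=\begin{cases}1&\text{if $R_1=R_2$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
The quadrics $q_R$ span the degree two part of $I$, which contains
$\Delta:=Q'-Q$. Therefore
\begin{equation}\label{expand}
\Delta=\sum_R\Delta(\gamma_R)\,q_R,
\end{equation}
the sum being over the primitive pairs of $X$.

Now $Q'(\gamma_R)\ge2$, because $\gamma_R$ has at least two non-zero coordinates
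in $X'$. Moreover, by \eqref{parity},
\[
Q'(\gamma_R)\equiv c'\cdot\gamma_R\equiv c\cdot\gamma_R\equiv Q(\gamma_R)\pmod 2.
\]
As $Q(\gamma_R)\le3$, we conclude that $\Delta(\gamma_R)\ge0$. Since
$q_R(\eta)>0$, it follows from \eqref{expand} that $\Delta(\eta)\ge0$, with
equality only if $\Delta=0$. Interchanging $X$ and $X'$ gives $\Delta(\eta)\le0$.
\end{proof}

\section{K\"ahler cones and first Chern classes}

\begin{proposition}\label{cone}
$\NE(X)=\NE(X')$. Hence $X$ and $X'$ have the same K\"ahler cone.
\end{proposition}

\begin{proof}
By symmetry and (R1), it is enough to show that $\gamma_P\in\NE(X')$ for every
extremal primitive collection $P$ of $X$. Suppose that $\gamma_P\notin\NE(X')$,
and put $k=|P|$ and $l=|\sigma(P)|$. Some K\"ahler class of $X'$ is negative on
$\gamma_P$, while $\omega$ is positive on it. So there is a K\"ahler class $L$ of
$X'$ with $L\cdot\gamma_P=0$.

The class $\alpha=\prod_{j\in\sigma(P)}x_j\in H^{2l}$ is non-zero, being the class
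of a subvariety of $X$, and $\alpha L^{n-k-l+2}=0$ by \eqref{kill}. If
$l\le k-2$, then $n-2l\ge n-k-l+2\ge1$, and so $\alpha L^{n-2l}=0$. This
contradicts the hard Lefschetz theorem on $X'$. Thus $l\ge k-1$, and \eqref{fano}
shows that $l=k-1$ and that all the $a_j$ in \eqref{prim} equal $1$. Consequently
$Q(\gamma_P)=2k-1$.

On the other hand, by Lemma~\ref{support}, neither the positive nor the negative
support of $\gamma_P$ in $X'$ is a face. Each of them has at least $k$ elements by
Lemma~\ref{size}. Hence $Q'(\gamma_P)\ge2k$, contrary to Proposition~\ref{Q}.
\end{proof}

\begin{proposition}\label{c1}
$c=c'$.
\end{proposition}

\begin{proof}
The class $\delta=(c'-c)/2$ is integral by \eqref{parity}. The two manifolds have
the same $\hat A$-class, and their Todd classes are $e^{c/2}\hat A$ and
$e^{c'/2}\hat A$. By the Riemann--Roch theorem,
\[
\chi(X,\delta)=\int e^{\delta+c/2}\hat A=\chi(X',\cO_{X'})=1.
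\]
The class $\delta+c=(c+c')/2$ is ample on $X$ by Proposition~\ref{cone}. So the
higher cohomology of $\delta$ on $X$ vanishes by Kodaira's theorem, and $\delta$
is effective on $X$. By symmetry $-\delta$ is effective on $X'$. Evaluating on
$\eta$, we get $\delta=0$.
\end{proof}

It follows that $X$ and $X'$ have the same Todd class $\Td$. For
$\lambda\in H^2$ we write $\chi(\lambda)=\int e^\lambda\Td$. This is the Euler
characteristic of the line bundle with class $\lambda$ on either manifold.

\section{Classes of invariant divisors}

Let $\cA\subset H^2$ be the set of all the classes $x_i$ and $x'_j$. For
$a\in\cA$ put
\[
\mu(a)=\#\{i: x_i=a\}-\#\{j: x'_j=a\}.
\]
Our aim is to show that $\mu=0$. Two kinds of divisors can be treated directly.

\begin{lemma}\label{pair}
If $b$ belongs to a primitive pair of $X$, then $\mu(x_b)=0$.
\end{lemma}

\begin{proof}
Let $R$ be a primitive pair of $X$. By Propositions~\ref{Q} and \ref{c1}, the
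coordinates of $\gamma_R$ in $X'$ have the same sum and the same sum of squares
as those in $X$. So the non-zero ones are $(1,1)$ or $(1,1,-1)$. By
Lemma~\ref{support} the positive support in $X'$ is a primitive pair $R'$, and
$\gamma_R=\gamma_{R'}$. By symmetry, $R\mapsto R'$ is a bijection between the
primitive pairs of $X$ and those of $X'$.

By \eqref{dual}, the $q_R$ and the $q_{R'}$ are two bases of the degree two part
of $I$ which are dual to the same evaluation functionals. Hence $q_R=q_{R'}$ in
$S$. All four linear factors take the value $1$ at $\gamma_R$, so by unique
factorization the lists $(x_i)_{i\in R}$ and $(x'_j)_{j\in R'}$ agree up to order.
If $b\in R$, then every $x_i$ or $x'_j$ equal to $x_b$ is positive on $\gamma_R$,
and therefore has its index in $R$ or $R'$. The lemma follows.
\end{proof}

\begin{lemma}\label{exceptional}
If $X$ has a primitive relation $\sum_{i\in P}v_i=(|P|-1)v_b$, then
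$\mu(x_b)=0$.
\end{lemma}

\begin{proof}
Put $k=|P|$ and $\gamma=\gamma_P$. By Lemma~\ref{nef} and
Proposition~\ref{cone}, $\gamma$ spans an extremal ray of $\NE(X)=\NE(X')$.
Classes of primitive relations are indivisible in $H_2$, so
$\gamma=\gamma_{P'}$ for an extremal primitive collection $P'$ of $X'$. We have
$|P'|=k$ by Lemma~\ref{full}. By Propositions~\ref{Q} and \ref{c1}, the
coefficients on the right hand side of the relation of $P'$ satisfy
$\sum a'_j=k-1$ and $\sum a_j'^{\,2}=(k-1)^2$. Hence $\sigma(P')$ consists of a
single index $j$.

The class $y=x_b-x'_j$ lies in $\gamma^\perp$. Let $f\colon X\to Y$ be the
birational contraction of (R2), and let $L$ be the pullback of an ample class of
$Y$. Since $k\ge2$, formula \eqref{kill} for $X$ and for $X'$ shows that a product
of $n-1$ classes from $\gamma^\perp$ annihilates both $x_b$ and $x'_j$. Therefore
\[
yL^{n-1}=y^2L^{n-2}=0.
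\]
As $y$ is a pullback from $Y$, the Hodge index theorem on $Y$ gives $y=0$.
Finally, $b$ and $j$ are the only indices at which $\gamma$ has a negative
coordinate. So the class $x_b=x'_j$ occurs exactly once on each side.
\end{proof}

The remaining divisors are handled by the following vanishing theorem. Its point
is that $a$ may be one of the $x'_j$, which is not yet known to be effective on
$X$.

\begin{theorem}\label{vanish}
Suppose that $\mu(x_b)\ne0$, and let $a\in\cA$. Then
\begin{enumerate}
\item $\chi(-x_b-a)=0$,
\item $\chi(x_b-a)=h^0(X,x_b-a)$.
\end{enumerate}
\end{theorem}

We postpone the proof to Section 6 and first derive the main theorem.

\begin{proof}[Proof of Theorem~\ref{main1}]
Conditions (1) and (2) are clearly necessary. Assume that they hold. By
\eqref{power},
\begin{equation}\label{cosh}
\sum_{z\in\cA}\mu(z)\,(e^{z}+e^{-z})=0\quad\text{in $H^*(X;\Q)$.}
\end{equation}
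Suppose that $\mu\ne0$. Among the classes at which $\mu$ is non-zero, choose $a$
with $a\cdot\eta$ maximal. Multiplying \eqref{cosh} by $e^{-a}\Td$ and
integrating, we obtain
\begin{equation}\label{sum}
\sum_{z\in\cA}\mu(z)\big(\chi(z-a)+\chi(-z-a)\big)=0.
\end{equation}
Let $\mu(z)\ne0$. We apply Theorem~\ref{vanish} on $X$ if $z$ is one of the $x_i$,
and on $X'$ otherwise. It shows that $\chi(-z-a)=0$ and that $\chi(z-a)$ is the
dimension of the space of sections of $z-a$ on that manifold. Since
$(z-a)\cdot\eta\le0$, this dimension is $0$ for $z\ne a$, and it is $1$ for $z=a$.
So \eqref{sum} reads $\mu(a)=0$, a contradiction.

Thus $\mu=0$, and after renumbering $x_i=x'_i$ for all $i$. By \eqref{gale} there
is a lattice isomorphism $N\to N'$ which sends $v_i$ to $v'_i$ for all $i$. The fan
of a toric Fano manifold is determined by its ray generators, so this is an
isomorphism of fans. The resulting toric isomorphism $X\to X'$ maps $D_i$ onto
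$D'_i$. It induces $\varphi$, because the $x'_i$ generate $H^*(X')$.
\end{proof}

\section{Proof of Theorem~\ref{vanish}}

Fix $b$ with $\mu(x_b)\ne0$ and $a\in\cA$, and put $L=c-a$. By Lemma~\ref{nef},
$L$ is nef with $L^n>0$ on at least one of $X$ and $X'$, and hence on both by
Proposition~\ref{cone}. We have $-a=K_X+L$ and $a\cdot\eta>0$. So the
Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{La} gives
\begin{equation}\label{acyclic}
H^q(X,-a)=0\quad\text{for all $q\ge0$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{vanish} (1)]
For $J\subset\{1,\dots,m\}$ let $e(J)=\sum(-1)^{|\tau|}$, where $\tau$ runs over
the faces contained in $J$, including the empty one. If $u$ is in the dual
lattice of $N$, then the weight $u$ part of $H^*(X,\cO(\sum l_iD_i))$ has Euler
characteristic $e(\{i:\langle u,v_i\rangle+l_i<0\})$, by
\cite[Theorem 9.1.3]{CLS}.

Suppose that $\chi(-x_b-a)\ne0$. Choosing a weight which contributes, we can write
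\[
-x_b-a=\sum_{i=1}^m\lambda_ix_i\quad(\lambda_i\in\Z)
\]
in such a way that $J=\{i:\lambda_i<0\}$ satisfies $e(J)\ne0$. We have $b\in J$.
Otherwise $J$ would also be the set of negative coefficients of the divisor
$\sum\lambda_iD_i+D_b$, whose class is $-a$, and $e(J)$ would vanish by
\eqref{acyclic}.

We compute $e(J)$ by the usual polarization of the fan. Take a generic vector
$\xi\in N\otimes\R$ close to $v_b$. For a maximal face $\sigma$, let
$\sigma^-\subset\sigma$ be the set of indices at which $\xi$ has a negative
coefficient in the basis $(v_i)_{i\in\sigma}$. Each face $\tau$ satisfies
$\sigma^-\subset\tau\subset\sigma$ for exactly one $\sigma$, namely the one whose
cone is entered on moving from the relative interior of the cone of $\tau$ in the
direction $\xi$. The sum of $(-1)^{|\tau|}$ over
$\sigma^-\subset\tau\subset\sigma\cap J$ is zero unless $\sigma\cap J=\sigma^-$.
Since $e(J)\ne0$, there is a maximal face $\sigma$ with
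\[
\sigma\cap J=\sigma^-.
\]
It does not contain $b$, for otherwise the coefficient of $v_b$ in $\xi$ would be
positive although $b\in J$.

Let $\gamma\in H_2$ be the class of the relation
\[
v_b+\sum_{i\in\sigma}\gamma_iv_i=0.
\]
Let $s$ be the sum of the positive $\gamma_i$ and $-t$ the sum of the negative
$\gamma_i$, for $i\in\sigma$. As $\xi$ is close to $v_b$, an index $i\in\sigma$
lies in $J$ if $\gamma_i>0$, and does not lie in $J$ if $\gamma_i<0$. Therefore
\[
-1-a\cdot\gamma=\lambda_b+\sum_{i\in\sigma}\lambda_i\gamma_i\le-1-s.
\]
Also $\gamma\in\NE(X)$ by Lemma~\ref{support}, so $L\cdot\gamma\ge0$. Together
these give
\begin{equation}\label{squeeze}
s\le a\cdot\gamma\le c\cdot\gamma=1+s-t.
\end{equation}
Hence $t$ is $0$ or $1$. Moreover $s\ge1$, since $v_b$ is neither zero nor another
$v_i$. It follows that
\begin{equation}\label{upper}
Q(\gamma)\le1+s^2+t,
\end{equation}
with equality only if exactly one $\gamma_i$ $(i\in\sigma)$ is positive.

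Now take the coordinates of $\gamma$ in $X$ if $a$ is one of the $x_i$, and in
$X'$ otherwise. By Propositions~\ref{Q} and \ref{c1}, their sum is $1+s-t$ and the
sum of their squares is $Q(\gamma)$. One of them is $a\cdot\gamma\ge s$, and the
others are not all zero. If $t=0$, this gives $Q(\gamma)\ge s^2+1$. If $t=1$, then
$a\cdot\gamma=s$ by \eqref{squeeze}, so the other coordinates add up to zero and
$Q(\gamma)\ge s^2+2$. In both cases equality holds in \eqref{upper}.

Thus the positive support of $\gamma$ in $X$ consists of $b$ and one more index.
It is a primitive pair by Lemma~\ref{support}. Then $\mu(x_b)=0$ by
Lemma~\ref{pair}, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish} (2)]
By adjunction there is an exact sequence
\[
0\to\cO_X(-a)\to\cO_X(x_b-a)\to\cO_{D_b}(K_{D_b}+L|_{D_b})\to0.
\]
If the nef class $L|_{D_b}$ is big, then \eqref{acyclic} and the Kawamata--Viehweg
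theorem on $D_b$ show that $x_b-a$ has no higher cohomology, and we are done. We
assume that $L|_{D_b}$ is not big and derive a contradiction.

Since $L$ is nef and big, its polytope is $n$-dimensional and $\Sigma$ refines its
normal fan. Let $\Gamma$ be the cone of the normal fan which contains $v_b$ in its
relative interior. It is strongly convex. The polytope of $L|_{D_b}$ is the face
dual to $\Gamma$, so our assumption means that $\dim\Gamma\ge2$. The cones of
$\Sigma$ which lie in $\Gamma$ and contain $v_b$ project to a complete
non-singular fan in $\R\Gamma/\R v_b$. This fan is projective, because a strictly
convex support function for $\Sigma$ which vanishes at $v_b$ descends to it.

By (R3) there is a set $P$, with $b\notin P$ and $k:=|P|\ge2$, such that
$v_i\in\Gamma$ and $(P\setminus\{i\})\cup\{b\}$ is a face for every $i\in P$, and
\begin{equation}\label{local}
\sum_{i\in P}v_i=s\,v_b\quad\text{for some $s\in\Z$.}
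\end{equation}
We have $s\ge1$ by the strong convexity of $\Gamma$. The set $P$ is not a face,
since $v_b$ would lie in the relative interior of its cone. So $P$ is a full
primitive collection of $X$, and \eqref{local} is its primitive relation. By
\eqref{fano} and Lemma~\ref{exceptional} we have $k-s\ge2$. The support function
of $L$ is linear on $\Gamma$, so $L\cdot\gamma_P=0$, that is,
\[
a\cdot\gamma_P=c\cdot\gamma_P=k-s\ge2.
\]
All coordinates of $\gamma_P$ in $X$ are at most $1$, so $a$ is one of the $x'_j$.

Let $d_1,\dots,d_r$ be the non-zero coordinates of $\gamma_P$ in $X'$. By
Propositions~\ref{Q} and \ref{c1},
\begin{equation}\label{moments}
\sum_{j=1}^r d_j=k-s,\qquad\sum_{j=1}^r(d_j^2-1)=s^2+k-r.
\end{equation}
At least $k$ of the $d_j$ are positive by Lemma~\ref{size}, and one of them is
$a\cdot\gamma_P\ge2$. So the negative ones add up to at most $-(s+1)$. In
particular $r\ge k+1$, and the second identity in \eqref{moments} gives
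$|d_j|\le s$ for all $j$. Hence at least two of the $d_j$ are negative, so that
$r\ge k+2$ and
\[
3\le\sum_{j=1}^r(d_j^2-1)\le s^2-2.
\]
This forces $s\ge3$ and $k\ge5$. By Lemma~\ref{full}, the quartic
$\sum x_i^4-\sum x_j'^{\,4}$ of \eqref{power} then vanishes at $\gamma_P$, which
means that $\sum d_j^4=k+s^4$. Therefore
\[
s^2(s^2-1)=\sum_{j=1}^r d_j^2(d_j^2-1)\le s^2\sum_{j=1}^r(d_j^2-1)\le s^2(s^2-2),
\]
which is absurd.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Theorem~\ref{main2}]
Statement (1) implies all the others. Since $c_1$ is a K\"ahler class on a Fano
manifold, (4) implies (1) by Theorem~\ref{main1}. The Pontrjagin classes are
polynomials in the Chern classes, so (3) implies (4). Homeomorphisms preserve
rational Pontrjagin classes \cite{No} and our cohomology rings are torsion free,
so (2) implies (4).

Assume (5), and identify $H^2(X')$ with $H^2(X)$ by the given isomorphism. The
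polynomial $\lambda\mapsto\int_Xe^\lambda\Td(X)$ is then the same for $X$ and $X'$.
Its leading form is $\int_X\lambda^n/n!$. By Poincar\'e duality this form
determines the ideal $I\otimes\Q$ in \eqref{DJ}, and hence $I$, because $S/I$ is
torsion free. So the identification extends to an isomorphism of cohomology rings
which respects integration. By Poincar\'e duality again, it preserves the Todd
class $e^{c_1/2}\hat A$. Thus it preserves $c_1$ and $\hat A$, and $\hat A$
determines the rational Pontrjagin classes. This is (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The classes $[\omega]$ and $[\omega']$ are K\"ahler classes of the underlying toric
manifolds. By Theorem~\ref{main1}, the given ring isomorphism is induced by an
isomorphism of fans. The fan and the class of the symplectic form determine the
moment polytope up to translation. Hence the isomorphism of fans identifies the
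two moment polytopes up to translation, and Delzant's theorem \cite{De} provides
a symplectomorphism covering this identification, equivariant up to the
corresponding isomorphism of tori. It matches the invariant divisors, with their
orientations, in the same way as the isomorphism of fans. So it induces the given
ring isomorphism.
\end{proof}

We end by returning to the manifolds of \cite{CMS}. A \emph{generalized Bott
manifold} is the top of a tower which starts from a point and in which each stage
is the projectivization of a sum of line bundles over the previous one. It is a
\emph{Bott manifold} if all the fibers are $\C P^1$.

\begin{corollary}\label{bott}
Let $X$ and $X'$ be Fano generalized Bott manifolds, both belonging to the same
one of the following classes:
\begin{enumerate}
\item Bott manifolds;
\item 2-stage generalized Bott manifolds;
\item generalized Bott manifolds all of whose fibers have complex dimension at
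least two.
\end{enumerate}
Then every ring isomorphism $H^*(X')\to H^*(X)$ which sends some K\"ahler class to
a K\"ahler class is induced by an isomorphism of varieties.
\end{corollary}

\begin{proof}
By Theorem~\ref{main1} we need only know that every ring isomorphism preserves the
Pontrjagin classes. For (1) this is the main theorem of \cite{CMM}. For (2) every
ring isomorphism is induced by a diffeomorphism \cite{CP}. For (3), the stages of
the two towers can be reordered so that the isomorphism carries the cohomology
ring of each stage onto that of the corresponding stage \cite[Lemma 3.6]{HT}. Such
an isomorphism preserves the Pontrjagin classes by \cite[Theorem 2.3]{CMS}.
\end{proof}

Taking $c_1$ as the K\"ahler class, we see that the $c_1$-cohomological rigidity
conjecture holds within the class (3), and we recover the theorems of
\cite{CLMP1} and \cite{CLMP2} for the classes (1) and (2).

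\end{document}
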